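\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\sC}{\mathsf C}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\su}{\subseteq}
\newcommand{\s}{\setminus}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Ces\`aro operator on solid sequence spaces}
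\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of the Ces\`aro operator $\sC$ is determined in every solid locally convex sequence space on which $\sC$ is continuous. It takes one of four forms. The essential spectrum is found for all K\"othe echelon and co-echelon spaces, and so is the fine spectrum when the finite sequences are dense. These spectra are governed by a chain of four half-lines, and every admissible chain occurs in a Schwartz space. Nuclearity of a complete space makes the spectrum countable, but need not make $\sC$ invertible.
\end{abstract}

\maketitle

\section{Introduction and Notation.}

The discrete Ces\`aro operator replaces a scalar sequence by its arithmetic means:
\[
(\sC x)_n:=\frac1n\sum_{m=1}^n x_m,\qquad x=(x_n)\in\C^\N .
\]
A matrix \emph{acts} in a space $X\su\C^\N$ when it leaves $X$ invariant. The spectrum of $\sC$ has been studied one family of spaces at a time; see \cite{R}, \cite{CR} for $c_0$ and $\ell_p$, \cite{ABRlp}, \cite{ABRc0} for weighted versions, and \cite{ABRp} for $\ell^{p+}$. Our starting point is a theorem of Albanese, Bonet and Ricker \cite{ABR} about the duals
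\[
E_\al:=\{x\in\C^\N : x_n=O(e^{k\al_n})\text{ for some }k\in\N\},\qquad 0<\al_n\uparrow\infty,
\]
of power series spaces of infinite type. Put $\Si:=\{\frac1n:n\in\N\}$, $\Si_0:=\Si\cup\{0\}$ and
\[
\Omega(A):=\{\lambda\ne0:\re(1/\lambda)\in A\}\quad(A\su\R),\qquad D(r):=\Omega((r,\infty)).
\]
Thus $D(r)$ is the disc $|\lambda-\frac1{2r}|<\frac1{2r}$ for $r>0$, and $D(0)$ is the open right half-plane. They proved that
\begin{equation}\label{old}
\si(\sC;E_\al)=\begin{cases}\Si&\text{if }\log n=O(\al_n),\\
\{0,1\}\cup D(1)&\text{if }\log n\ne O(\al_n),\ \log\log n=O(\al_n),\\
\ov{D(1)}&\text{otherwise.}\end{cases}
\end{equation}
The first case is exactly the one in which $E_\al$ is nuclear. K{\i}zgut \cite{K2} extended their work to duals of smooth sequence spaces of infinite type, whose weights are still monotone and stable under squaring. Related results for spaces of finite type are in \cite{ASM}, \cite{K1}. Our purpose is to remove all assumptions on the weights, indeed the weights themselves, and to decide exactly which spectra are possible.

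Some notation is needed to state the results. For a locally convex Hausdorff space (lcHs) $X$, let $\cL(X)$ be its algebra of continuous linear operators. The \emph{spectrum} $\si(T;X)$ of $T\in\cL(X)$ is the set of $\lambda\in\C$ for which $\lambda I-T$ has no inverse in $\cL(X)$, and $\rho(T;X)$ is its complement. The spectrum splits into the \emph{point}, \emph{continuous} and \emph{residual} spectra $\si_{pt}$, $\si_c$, $\si_r$, where $\lambda I-T$ is, respectively, non-injective, injective with dense range, and injective with non-dense range. A point lies outside the \emph{Waelbroeck spectrum} $\si^*(T;X)$ if the resolvents exist and are equicontinuous on some neighbourhood of it. An operator is \emph{Fredholm} if its kernel and cokernel have finite dimension, and $\si_e(T;X)$ is the set of $\lambda$ for which $\lambda I-T$ is not Fredholm. We count Fr\'echet spaces and (LB)-spaces among the (LF)-spaces. General references are \cite{Ja}, \cite{MV}.

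Let $\vp$ be the span of the unit vectors $e_n$, let $x^{[n]}:=\sum_{m\le n}x_me_m$ be the \emph{sections} of $x$, and let $\one:=(1,1,\dots)$. Inequalities between sequences or matrices are entrywise. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities up to positive constants.

A \emph{solid space} is a lcHs $X$ with $\vp\su X\su\C^\N$ and a fundamental system of seminorms $\Gamma_X$ such that $x\in X$ and $|y|\le|x|$ imply $y\in X$ and $q(y)\le q(x)$ for all $q\in\Gamma_X$. Its coordinate functionals are continuous, since $|x_n|q(e_n)\le q(x)$. Banach sequence lattices are solid spaces, as are their projective limits and their countable inductive limits. (In the last case, sums of multiples of the unit balls give a $0$-basis of solid sets.) This includes the K\"othe echelon and co-echelon spaces of every order.

For $a\in\R$ consider the positive matrices
\[
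(P_ax)_n:=n^{a-1}\sum_{m\le n}m^{-a}x_m,\qquad (Q_ax)_n:=n^{a-1}\sum_{m\ge n}m^{-a}x_m .
\]
To a solid space $X$ we attach four subsets of $\R$:
\begin{align*}
J&:=\{a:P_a\in\cL(X)\},& H&:=\{a:\textstyle\sum_n n^{-a}|x_n|=\infty\text{ for some }x\in X\},\\
G&:=\{a:(n^{a-1})\in X\},& L&:=\{a:Q_a|x|\notin X\text{ for some }x\in X\}.
\end{align*}
We write $J(X)$, etc., when the space needs mention. As $P_a$ increases and $Q_a$ decreases with $a$, each set is a \emph{ray}, that is, one of $\emptyset$, $(-\infty,r)$, $(-\infty,r]$, $\R$. From $P_ae_1=(n^{a-1})$, $\sum\frac1n=\infty$ and $(Q_a|x|)_1=\sum_n n^{-a}|x_n|$ we get
\begin{equation}\label{chain}
J\su G\su H\su L .
\end{equation}
Since $P_0=\sC$, continuity of $\sC$ means that $0\in J$.

In Section 2 we compute the spectrum in \emph{every} solid space with $\sC\in\cL(X)$; see Proposition \ref{main}. It is always one of the following sets:
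\begin{enumerate}
\item[(I)] $\Si$, if multiplication by $(n)$ is continuous on $X$;
\item[(II)] $\Si_0$, if this fails but $J=\R$;
\item[(III)] $\Si_0\cup D(r)$, if $J=(-\infty,r]$ with $r\ge0$;
\item[(IV)] $\Si\cup\ov{D(r)}$, if $J=(-\infty,r)$ with $r>0$.
\end{enumerate}
Moreover, $\si^*=\ov\si$ and $\si_{pt}=\{\frac1n:n\in G\cap\N\}$. Case (I) forces $X$ to be nuclear, and every complete nuclear $X$ falls under (I) or (II) (Proposition \ref{nuclear}). Neither implication can be reversed, even for Schwartz co-echelon spaces.

Section 3 expresses $\si_e$, the Fredholm index, $\si_c$ and $\si_r$ in terms of the chain \eqref{chain}, for (LF)-spaces in which $\vp$ is dense. For $\si_e$ and the index, K\"othe spaces of order $\infty$ are covered as well. Section 4 proves the converse: \emph{every} chain of rays with $0\in J$ belongs to some Schwartz co-echelon space and to some Schwartz echelon space (Proposition \ref{real}). So the classification is sharp.

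Section 5 makes the answer explicit for K\"othe spaces. For $E_\al$ the three cases of \eqref{old} split into exactly seven spectral types. We also settle continuity and spectrum on the duals of all power series spaces of finite type, which \cite[Section 5]{ABR} treats in the nuclear case and in two examples. Section 6 carries the description of the spectrum over to Ces\`aro means of any positive order. One technical estimate is postponed to an Appendix.

Several tools come from earlier work. The resolvent matrix is in Reade's paper \cite{R}, and two-sided estimates for its entries are in \cite{ABRc0}, \cite[Lemma 2.7]{ABR}. Curbera and Ricker \cite{CR} dominated it by $P_a$ in $\ell_p$, and Bonet and Ricker \cite{BR} used domination in classical Banach sequence lattices. The matrices $P_a,Q_a$ are discrete versions of the averaging operators behind Boyd's indices \cite{Bo}.

\section{The spectrum of $\sC$ and nuclearity}

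Throughout this section $X$ is a solid space with $\sC\in\cL(X)$. We use the following consequence of the definition without further comment: if $S\in\cL(X)$, then the linear maps $T\colon X\to\C^\N$ satisfying $|Tx|\le S|x|$ for all $x\in X$ form an equicontinuous subset of $\cL(X)$.

\begin{lemma}\label{res}
Let $z\in\C$ and $a:=\re z$. Put $N:=z$ if $z\in\N$ and $N:=0$ otherwise, and let $\pi_n:=\prod_{k=N+1}^n(1-\frac zk)$ for $n\ge N$.
\begin{enumerate}
\item[\rm(i)] $|\pi_n|\asymp|\pi_{n-1}|\asymp n^{-a}$ for $n>N$. The constants are uniform for $z$ in a compact subset of $\C\s\N$.
\item[\rm(ii)] $I-z\sC$ is a bijection of the space of all sequences vanishing for $n\le N$. There, the solution of $(I-z\sC)x=y$ is given by
\begin{equation}\label{sol}
x=y+z\sC x,\qquad (\sC x)_n=\frac1{n\pi_n}\sum_{m=N+1}^n\pi_{m-1}y_m\quad(n>N).
\end{equation}
\item[\rm(iii)] If $z\in\N$, then the kernel of $I-z\sC$ in $\C^\N$ is spanned by a sequence $x$ with $x_n\asymp n^{N-1}$ for $n\ge N$.
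\end{enumerate}
\end{lemma}

\begin{proof}
By Gauss' product formula, $n^z\prod_{k\le n}(1-\frac zk)\to1/\Gamma(1-z)$ locally uniformly. Neither the terms nor the limit vanish outside $\N$. For $z\in\N$ we have $\pi_n=\binom nN^{-1}$. This proves (i).

With $s_n:=\sum_{m\le n}x_m$, the equation $(I-z\sC)x=y$ reads $(1-\frac zn)s_n=s_{n-1}+y_n$. For $n>N$ this says $\pi_ns_n=\pi_{n-1}s_{n-1}+\pi_{n-1}y_n$, which gives (ii). If $z\in\N$ and $y=0$, the solutions are $s_n=0$ for $n<N$ and $s_n=\binom nNs_N$ for $n\ge N$. As $x_n=Ns_n/n$, (iii) follows.
\end{proof}

For $z\notin\N$ put $K_z:=\sC(I-z\sC)^{-1}$ on $\C^\N$. Its entries are $\pi_{m-1}/(n\pi_n)$ for $m\le n$. By (i), $K_z$ is obtained from $P_a$ by multiplying on both sides by bounded diagonal matrices with bounded inverses. Hence
\begin{equation}\label{Kz}
K_z\in\cL(X)\iff\re z\in J,\qquad z\in\C\s\N.
\end{equation}
Let $M$ denote the diagonal operator $x\mapsto(nx_n)$.

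\begin{prop}\label{inv}
The following assertions are equivalent.
\begin{enumerate}
\item[\rm(i)] $0\in\rho(\sC;X)$.
\item[\rm(ii)] $M\in\cL(X)$.
\end{enumerate}
If they hold, then $J=\R$ and $X$ is nuclear.
\end{prop}

\begin{proof}
On $\C^\N$ we have $\sC^{-1}=(I-S)M$, where $S$ is the forward shift.

(i)$\Rightarrow$(ii). If $\chi_0,\chi_1$ are the projections onto the even and the odd coordinates, then $M=\chi_0\sC^{-1}\chi_0+\chi_1\sC^{-1}\chi_1$.

(ii)$\Rightarrow$(i). Since $|Sx|\le M\sC|x|$, we have $S\in\cL(X)$, and so $\sC^{-1}\in\cL(X)$.

Assume (ii). Then $J=\R$, because $P_j\le M^j\sC$ for $j\in\N$. Let $q\in\Gamma_X$ and $q':=q\circ M^2$. We have $q(x-x^{[n]})\le q(Mx)/n$ and $|x_n|q(e_n)\le n^{-2}q'(x)$. So $x=\sum_nx_ne_n$ gives a nuclear representation of the canonical map between the local Banach spaces of $q'$ and $q$.
\end{proof}

From now on, $Z:=\emptyset$ if $M\in\cL(X)$ and $Z:=\{0\}$ otherwise.

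\begin{prop}\label{main}
For every solid space $X$ with $\sC\in\cL(X)$ we have
\begin{enumerate}
\item[\rm(i)] $\si(\sC;X)=\Si\cup Z\cup\Omega(\R\s J)$,
\item[\rm(ii)] $\si_{pt}(\sC;X)=\{\frac1n:n\in G\cap\N\}$,
\item[\rm(iii)] $\si^*(\sC;X)=\ov{\si(\sC;X)}$.
\end{enumerate}
In particular, the spectrum is given by {\rm(I)--(IV)}, and it equals the point spectrum precisely in case {\rm(I)}.
\end{prop}

\begin{proof}
(i) For $\lambda=\frac1n$ the leading $n\times n$ block of the lower triangular matrix $\lambda I-\sC$ is singular, so the range is not even dense. The point $0$ is covered by Proposition \ref{inv}. Let $\lambda\notin\Si_0$ and $z:=1/\lambda$. On $\C^\N$ the inverse of $\lambda I-\sC$ is $z(I+zK_z)$, and an inverse on $X$ must be its restriction. Now apply \eqref{Kz}.

(ii) This follows from Lemma \ref{res}(ii), (iii) and the injectivity of $\sC$.

(iii) The set $\si^*$ is closed and contains $\si$. Conversely, let $B$ be a closed disc disjoint from $\ov{\si(\sC;X)}$, and hence from $\Si_0$. By (i), $a:=\max_{\mu\in B}\re(1/\mu)$ belongs to $J$. Lemma \ref{res}(i) gives
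\[
|(\mu I-\sC)^{-1}x|\lesssim(I+P_a)|x|
\]
uniformly for $\mu\in B$ and $x\in X$. So these resolvents are equicontinuous.

The last sentence follows from Proposition \ref{inv}, $J\su G$ and $0\notin\si_{pt}$.
\end{proof}

We now turn to nuclear spaces. The weights are not assumed to be monotone; the continuity of $\sC$ supplies the monotonicity that is needed.

\begin{prop}\label{nuclear}
Let $X$ be a complete, nuclear solid space with $\sC\in\cL(X)$. Then $J=\R$. Consequently, $X$ contains all sequences of polynomial growth, and
\[
\si_{pt}(\sC;X)=\Si\su\si(\sC;X)\su\si^*(\sC;X)=\Si_0 .
\]
\end{prop}

\begin{proof}
Let $q\in\Gamma_X$. By nuclearity there is $q'\in\Gamma_X$ for which the canonical map between the local Banach spaces of $q'$ and $q$ is absolutely summing. Applying this to the vectors $x_ne_n$ gives $\sum_n|x_n|q(e_n)\lesssim q'(x)$. By completeness $\sum_nx_ne_n$ converges, necessarily to $x$, and so $q(x)\le\sum_n|x_n|q(e_n)$. Using completeness again, $X$ is the K\"othe space $\lambda_1(W)$, where $W$ is the cone of all $u\ge0$ for which $\sum_nu_n|x_n|$ is a continuous seminorm on $X$. Therefore a positive matrix $A$ belongs to $\cL(X)$ if and only if its transpose $A^t$ maps $W$ into $W$.

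Fix $a\ge0$, $u\in W$ and an integer $j\ge a+3$. The sequence $u':=\sC^tu=(\sum_{n\ge m}u_n/n)_m$ lies in $W$ and is non-increasing. By the Grothendieck--Pietsch criterion \cite[Section 21.6]{Ja}, every member of $W$ is dominated by the product of another member and a summable sequence. Applying this $j$ times and using H\"older's inequality, we find $v\in W$ and $\theta\ge0$ with
\[
u'_i\le\theta_iv_i\quad(i\in\N),\qquad\sum_i\theta_i^{1/j}\le1 .
\]
If $n\ge2m$, then $[m,n]$ contains at least $n/2$ integers. One of them, say $i$, satisfies $\theta_i\le(2/n)^j$. Hence
\[
\frac{u_n}n\le u'_n\le u'_i\le\Big(\frac2n\Big)^jv_i\le\Big(\frac2n\Big)^jn\,(\sC^tv)_m .
\]
Splitting the following sum at $n=2m$, we obtain
\[
(P_a^tu)_m=\sum_{n\ge m}\Big(\frac nm\Big)^a\frac{u_n}n\le2^au'_m+2^j(\sC^tv)_m\sum_{n=1}^\infty n^{a+1-j}.
\]
The right side belongs to $W$, so $a\in J$. The rest follows from \eqref{chain} and Proposition \ref{main}.
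\end{proof}

For a positive weight $v$, let $\ell_p(v)$ be the space with norm $\|(v(n)x_n)\|_p$.

\begin{example}\label{ex}
(i) \emph{Nuclearity does not imply invertibility.} Let $t_n:=j$ if $n=2^{j^2}$ with $j\in\N$, and $t_n:=n$ otherwise. Put $w_k(n):=\exp(n^3+kt_n)$ and $X:=\ind_k\ell_\infty(1/w_k)$. Each $w_k$ is eventually increasing, so $\sC w_k\lesssim w_k$ and $\sC\in\cL(X)$. The sequence $(t_n)$ takes each value in $\N$ once or twice. Hence a diagonal map and a permutation identify $X$ with the nuclear space $E_\al$, $\al_n=n$. But $Mw_1\notin X$, as is seen along $n=2^{j^2}$. So $\si(\sC;X)=\Si_0$, whereas $\si(\sC;E_\al)=\Si$. Likewise, $\sC$ has spectrum $\Si_0$ on the nuclear Fr\'echet space $\proj_k\ell_\infty(\exp(-n^3-t_n/k))$, which contains $(e^{n^3})$ but not $(ne^{n^3})$.

(ii) \emph{A countable spectrum does not imply nuclearity.} For $w_k(n):=2^n\log^k(n+1)$ the space $\ind_k\ell_\infty(1/w_k)$ is Schwartz and not nuclear. Since $P_aw_k\lesssim w_k$ for every $a$, the spectrum is $\Si_0$.

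(iii) Completeness cannot be omitted from Proposition \ref{nuclear}. With the topology of coordinatewise convergence, $\ell_\infty$ is nuclear and has $J=(-\infty,1)$.
\end{example}

\section{The fine spectrum of $\sC$}

In this section $X$ is a solid (LF)-space. The open mapping and closed graph theorems hold in $X$ and in its complemented subspaces \cite[24.30, 24.31]{MV}. In particular, a matrix which acts in $X$ is continuous, and a Fredholm operator has closed range and is open onto that range.

We say that $X$ has the \emph{Levi property} if it contains every sequence whose sections are bounded in $X$. Echelon and co-echelon spaces of order $\infty$ have this property, the latter because they are regular inductive limits \cite{BMS}. In those of every other order, $\vp$ is dense.

\begin{prop}\label{fine}
Let $X$ be a solid (LF)-space with $\sC\in\cL(X)$.
\begin{enumerate}
\item[\rm(i)] If $\vp$ is dense in $X$, or if $X$ has the Levi property, then
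\[
\si_e(\sC;X)=Z\cup\Omega(L\s J).
\]
The index of $\lambda I-\sC$ is $0$ on $\Omega(J)$ and $-1$ on $\Omega(\R\s L)$.
\item[\rm(ii)] If $\vp$ is dense in $X$, then $\lambda I-\sC$ has closed range if and only if $\lambda\notin\si_e(\sC;X)$. Furthermore,
\[
\si_c=Z\cup\big(\Omega(H\s J)\s\Si\big),\qquad\si_r=(\Si\s\si_{pt})\cup\Omega(\R\s H).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Consider first $\lambda=0$. The operator $\sC$ is injective and its range contains $\vp$. If $\vp$ is dense, the range is therefore dense, and it is closed only when $\sC$ is invertible. Suppose instead that $X$ has the Levi property and $\sC$ is Fredholm. Then $\sC^{-1}$ is continuous on $\vp$, and so is $M=\chi_0\sC^{-1}\chi_0+\chi_1\sC^{-1}\chi_1$. For $x\in X$ the sections of $Mx$ are then bounded. Thus $M$ acts in $X$, and $\sC$ is invertible.

Now let $\lambda\ne0$ and $z:=1/\lambda$, and use the notation of Lemma \ref{res}. Let $T$ be the restriction of $I-z\sC$ to $X_N:=\{x\in X:x_n=0\text{ for }n\le N\}$, and put $Y:=T(X_N)$. The operator $T$ is injective. As $X_N$ has finite codimension, $I-z\sC$ is Fredholm on $X$ if and only if $T$ is, and the indices agree. Write
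\[
f(y):=\sum_{m>N}\pi_{m-1}y_m
\]
whenever the series converges absolutely. By \eqref{sol}, $Y$ contains $\vp_0:=\{y\in\vp\cap X_N:f(y)=0\}$.

\emph{Step 1: $Y=X_N$ if and only if $a\in J$.} By Lemma \ref{res} and solidity, $Y=X_N$ means that $P_a(X_N)\su X$. Modulo $\vp$, each $P_ae_m$ is a multiple of $P_ae_{N+1}$. So this is equivalent to $P_a(X)\su X$.

\emph{Step 2: if $a\notin H$, then $f$ is continuous on $X_N$ and $Y\su\Ker f$, with equality if and only if $a\notin L$.} Continuity follows from the Banach--Steinhaus theorem. If $y=Tx$ and $f(y)\ne0$, then \eqref{sol} gives $|(\sC x)_n|\gtrsim n^{a-1}$ for large $n$. This implies $a\in G\su H$, a contradiction. For $y\in\Ker f$, formula \eqref{sol} becomes
\[
x_n=y_n-\frac z{n\pi_n}\sum_{m>n}\pi_{m-1}y_m,\qquad n>N .
\]
These sums do not involve $y_{N+1}$, and $X_N=\Ker f\oplus\C e_{N+1}$. Hence $x\in X$ for every $y\in\Ker f$ if and only if $(n^{a-1}\sum_{m>n}m^{-a}|y_m|)_n\in X$ for every $y\in X_N$. Since $Q_a(\vp)\su\vp$ and the diagonal of $Q_a$ is bounded, this says that $a\notin L$.

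\emph{Step 3: approximation.} Put $Y_0:=X_N$ if $a\in H$ and $Y_0:=\Ker f$ otherwise. Then $Y_0$ is closed and contains $Y$. By Steps 1 and 2,
\begin{equation}\label{YY}
Y=Y_0\iff a\notin L\s J .
\end{equation}
Given $y\in Y_0$, there are $\xi_n\in\vp\cap X_N$ with $f(\xi_n)=1$ and $f(y^{[n]})\xi_n\to0$ in $X$. Indeed, if $a\notin H$, take $\xi_n:=e_{N+1}$. If $a\in H$, choose $x\in X_N$ with $\pi_{m-1}x_m\ge0$ and $f(x^{[i]})\to\infty$. Take $\xi_n:=x^{[i]}/f(x^{[i]})$ with $i$ so large that $f(x^{[i]})>n|f(y^{[n]})|$; then $|f(y^{[n]})\xi_n|\le|x|/n$. In both cases the vectors
\[
\eta_n:=y^{[n]}-f(y^{[n]})\xi_n\in\vp_0\su Y
\]
form a bounded sequence which converges to $y$ coordinatewise.

\emph{Step 4: conclusion.} Suppose that $\vp$ is dense. The section maps are equicontinuous, so $y^{[n]}\to y$ and $\eta_n\to y$ in $X$. Thus $\ov Y=Y_0$, and $T$ is Fredholm if and only if $Y=Y_0$. By \eqref{YY} this proves (i). If $I-z\sC$ has closed range in $X$, that range contains $Y_0$, and so $I-z\sC$ is Fredholm. For $\lambda\notin\Si$ we have $N=0$, and the range is dense exactly when $a\in H$. For $\lambda\in\Si$ it is never dense. This proves (ii).

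Finally, suppose that $X$ has the Levi property and $T$ is Fredholm. Let $y\in Y_0$. The sequence $(T^{-1}\eta_n)$ is bounded in $X$ and converges coordinatewise to the sequence $x$ given by \eqref{sol}. Therefore $q(x^{[i]})\le\sup_nq(T^{-1}\eta_n)$ for all $i\in\N$ and $q\in\Gamma_X$, whence $x\in X$. So again $T$ is Fredholm if and only if $Y=Y_0$.
\end{proof}

\section{Spaces with prescribed spectrum}

We show that \eqref{chain} and $0\in J$ are the only restrictions on the four rays.

\begin{prop}\label{real}
Let $J\su G\su H\su L$ be any rays with $0\in J$. Then there are a co-echelon (DFS)-space and a Fr\'echet--Schwartz echelon space each of which has exactly these four rays as its invariants.
\end{prop}

If $J\ne\R$, then necessarily $Z=\{0\}$. If $J=\R$, both values of $Z$ occur in both classes. For $Z=\{0\}$ see Example \ref{ex}(i); for $Z=\emptyset$ take $E_\al$ with $\al_n=n$, and $\proj_k\ell_\infty(e^{-n/k})$. Hence Propositions \ref{main} and \ref{fine} list \emph{exactly} the possible systems $(\si,\si^*,\si_{pt},\si_c,\si_r,\si_e)$ in either class.

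The weights will consist of a background term, which fixes $G$, and a sparse sequence of peaks. The two slopes of the peaks fix $J$ and $L$, and their heights fix $H$.

\begin{proof}
In order to use duality at the end, we build the co-echelon space under the weaker assumption that $J\ne\emptyset$ or $L\ne\R$.

\emph{Step 1: the building blocks.} Choose non-decreasing cofinal sequences $(a_k)$ in $J$ and $(g_k)$ in $G$, with $a_k\le g_k$. Choose a non-increasing sequence $(b_k)$ in $\R\s L$ such that each $b\notin L$ satisfies $b\ge b_k$ for some $k$. If one of these three sets is empty, every power whose exponent involves the missing sequence is read as $0$. Put $\om(t):=1+|\log t|$ and, for $k,N\in\N$,
\begin{equation}\label{blocks}
d_k(n):=\om(n)^kn^{g_k-1},\qquad
u_{k,N}(n):=\frac{\om(n/N)^k}n\cdot\begin{cases}(n/N)^{b_k},&n<N,\\1,&n=N,\\(n/N)^{a_k},&n>N.\end{cases}
\end{equation}
Fix $h\colon\N\to(0,\infty)$ such that, for every $k$, as $N\to\infty$,
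\begin{equation}\label{height}
\om(N)^kN^a=o(h(N))\quad(a\in H),\qquad\om(N)^kh(N)=o(N^b)\quad(b\notin H).
\end{equation}
For $H=\emptyset$, $(-\infty,r)$, $(-\infty,r]$, $\R$ one may take, respectively,
\[
h(N)=e^{-N},\quad N^re^{-\sqrt{\log N}},\quad N^re^{\sqrt{\log N}},\quad e^N .
\]

\emph{Step 2: the weights.} We choose integers $m_1,N_1,m_2,N_2,\dots$ in this order and write
\[
U_{k,j}:=j^kh(N_j)u_{k,N_j},\quad\ve_j:=2^{-j^2}h(N_j)/N_j,\quad I_j:=[2^{-j}N_j,2^jN_j]\cap\N .
\]
Each $N_j$ is to be a power of $2$ with $\om(N_j)\ge j$, $m_j<2^{-j}N_j$ and $2^jN_j<m_{j+1}$. For all $k\le j$ we also require
\begin{align}
d_k(n)+\textstyle\sum_{i<j}U_{k,i}(n)&\le d_{k+1}(n),&&n\ge m_j,\label{A}\\
d_{k+1}(n)&\le\ve_j,&&n\in I_j,\label{B}\\
U_{k,j}(n)&\le2^{-j}\min\{e^{-m_j},\ve_1,\dots,\ve_{j-1}\},&&n\le m_j.\label{Cc}
\end{align}
Condition \eqref{A} holds once $m_j$ is large, because $U_{k,i}(n)\lesssim d_k(n)$ for $n>N_i$ and $d_{k+1}\ge\om d_k$. With $m_j$ fixed, \eqref{B} and \eqref{Cc} hold once $N_j$ is large, by \eqref{height}, since $g_{k+1}\in H$ and $b_k\notin H$. Define
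\[
w_k:=d_k+\sum_{j=1}^\infty U_{k,j},\qquad X:=\ind_k\ell_\infty(1/w_k).
\]
The series converges pointwise by \eqref{Cc}. We have $w_k>0$, because $J\ne\emptyset$ or $L\ne\R$. Also $U_{k+1,j}(n)\ge j\,\om(n/N_j)U_{k,j}(n)$, and $\inf_jj\,\om(n/N_j)\to\infty$ as $n\to\infty$. Hence $w_k\le w_{k+1}$ and $w_k/w_{k+1}\in c_0$. So $X$ is a (DFS)-space.

\emph{Step 3: $J\su J(X)$, $G\su G(X)$, $H(X)\su H$ and $L(X)\su L$.} Lemma \ref{app} in the Appendix gives $P_{a_k}w_k\lesssim w_{k+1}$ and $Q_{b_k}w_k\lesssim w_{k+1}$. By the monotonicity of $P_a$ and $Q_a$ in $a$, the first and last inclusions follow. The second follows from $w_k\ge d_k$.

For the third, let $b\notin H$ and $k\in\N$. We must show that $\sum_nn^{-b}w_k(n)<\infty$. If $L\ne\R$, we may replace $b$ by $\min\{b,b_k\}\notin H$. The contribution of $d_k$ is finite since $g_k<b$. By Lemma \ref{app}(iii), \eqref{height} and $\om(N_j)\ge j$, the rest is at most a multiple of
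\[
\sum_jj^kh(N_j)\om(N_j)^{k+1}N_j^{-b}\lesssim\sum_jj^{-2}.
\]

\emph{Step 4: the reverse inclusions.} For $j\ge k$, conditions \eqref{A}--\eqref{Cc} yield
\begin{equation}\label{up}
w_k(m_j)\le d_{k+1}(m_j)+e^{-m_j},\qquad w_k\le U_{k,j}+2\ve_j\ \text{ on }I_j .
\end{equation}
At least one side of each peak is non-zero, and so
\begin{equation}\label{low}
\sum_{N_j/2\le m\le2N_j}w_1(m)\gtrsim h(N_j).
\end{equation}
Here and below the constants do not depend on $j$.

If $a\notin G$, then \eqref{up} gives $w_k(m_j)=o(m_j^{a-1})$ for each $k$, so $a\notin G(X)$. If $a\in H$, then \eqref{low} gives $\sum_nn^{-a}w_1(n)\gtrsim h(N_j)N_j^{-a}\to\infty$, so $a\in H(X)$.

Let $a\notin J$. At $n=2^jN_j$, \eqref{low} and \eqref{up} give
\[
(P_aw_1)_n\gtrsim2^{ja}\,\frac{h(N_j)}n,\qquad w_k(n)\lesssim\big(j^{2k}2^{ja_k}+2^{j-j^2}\big)\frac{h(N_j)}n .
\]
As $a>a_k$, the quotient is unbounded for every $k$. Thus $a\notin J(X)$. Similarly, let $b\in L$. At $n=2^{-j}N_j$ we have
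\[
(Q_bw_1)_n\gtrsim2^{-jb}\,\frac{h(N_j)}n,\qquad w_k(n)\lesssim\big(j^{2k}2^{-jb_k}+2^{-j^2}\big)\frac{h(N_j)}n .
\]
As $b<b_k$, we get $b\in L(X)$. So $X$ has the prescribed invariants.

\emph{Step 5: echelon spaces.} For a ray $A$ put $A^\#:=\{a:1-a\notin A\}$. This is an order-reversing involution on rays. The Fr\'echet--Schwartz space $Y:=\proj_k\ell_1(w_k)$ and the space $X$ are K\"othe duals of each other. Hence a positive matrix acts in one of them if and only if its transpose acts in the other. Since $P_a^t=Q_{1-a}$, the definitions give
\[
(J(Y),G(Y),H(Y),L(Y))=(L(X)^\#,H(X)^\#,G(X)^\#,J(X)^\#).
\]
It remains to apply Steps 1--4 to the chain $L^\#\su H^\#\su G^\#\su J^\#$. This is allowed, because $1\notin J^\#$.
\end{proof}

\section{K\"othe spaces and power series spaces}

For $1\le p\le\infty$, with conjugate exponent $p'$, and positive weights $v,w$, put
\[
B_a(v,w):=\sup_{N\in\N}\big\|(n^{a-1}w(n))_{n\ge N}\big\|_p\,\big\|(n^{-a}/v(n))_{n\le N}\big\|_{p'} .
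\]
The weighted Hardy inequality states that $P_a\colon\ell_p(v)\to\ell_p(w)$ is bounded if and only if $B_a(v,w)<\infty$. See \cite{Mu}, \cite{Be} for $1<p<\infty$; the cases $p=1,\infty$ are immediate. An operator on an (LB)-space is continuous exactly when it maps each step continuously into some step. So Proposition \ref{main} gives the following explicit answer.

\begin{corollary}
Let $X=\ind_k\ell_p(v_k)$, where $v_k\ge v_{k+1}>0$ are arbitrary. Then
\[
J=\{a\in\R:\text{for each $k$ there is $l$ with }B_a(v_k,v_l)<\infty\}.
\]
The operator $\sC$ is continuous if and only if $0\in J$. In that case its spectrum is $\Si$ if for each $k$ there is $l$ with $nv_l(n)\lesssim v_k(n)$, and is $\Si_0\cup\Omega(\R\s J)$ otherwise.
\end{corollary}

Exchanging the ranges $n\ge N$ and $n\le N$ in $B_a$ gives the criterion for $a\notin L$. For echelon spaces $\proj_k\ell_p(v_k)$ the quantifiers become ``for each $l$ there is $k$''. For order $0$ one takes $p=\infty$ and adds $n^{a-1}v_l(n)\to0$ to the condition for $a\in J$.

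The next result explains why only three sets appear in \eqref{old}. It applies to $E_\al$, to the duals of smooth sequence spaces in \cite{K2}, and to the finite type spaces $\Lambda_0(\al):=\proj_kc_0(e^{-\al_n/k})$.

\begin{corollary}\label{alg}
Let $X$ be a solid (LF)-space which contains $\one$, is closed under coordinatewise products, and contains $x^*:=(\max_{m\le n}|x_m|)_n$ whenever $x\in X$. Then $\sC\in\cL(X)$ and the following hold.
\begin{enumerate}
\item[\rm(i)] If $(n)\in X$, then $J=\R$ and $\si(\sC;X)=\Si$.
\item[\rm(ii)] If $(n)\notin X$ and $(\log n)\in X$, then $J=G=(-\infty,1]$ and $\si(\sC;X)=\{0,1\}\cup D(1)$.
\item[\rm(iii)] If $(\log n)\notin X$, then $J=(-\infty,1)$, $G=(-\infty,1]$ and $\si(\sC;X)=\ov{D(1)}$.
\end{enumerate}
In particular, \eqref{old} holds for every $\Lambda_0(\al)$ with $o$ in place of $O$.
\end{corollary}

\begin{proof}
Since $P_a|x|\le x^*\cdot P_a\one$, we have $a\in J$ if and only if $P_a\one\in X$. Now $(P_a\one)_n$ is comparable to $1$, $1+\log n$ or $n^{a-1}$ according as $a<1$, $a=1$ or $a>1$. As $X$ is a solid algebra, for $\delta>0$ the conditions $(n^\delta)\in X$, $(n)\in X$ and $M\in\cL(X)$ are equivalent. Apply Proposition \ref{main}.
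\end{proof}

To find the other two rays of $E_\al$ we need the condition
\begin{equation}\label{slow}
\forall\ve>0\ \exists A>0:\quad\al_m\le A\al_n+\ve\log(m/n)\quad\text{for all }m\ge n .
\end{equation}
Taking $n=1$ shows that it implies $\al_n=o(\log n)$.

\begin{prop}\label{Ealpha}
Let $E_\al$ be non-nuclear and let $\lambda\in D(1)\s\Si$.
\begin{enumerate}
\item[\rm(i)] If \eqref{slow} holds, then $H=L=(-\infty,1]$. The range of $\lambda I-\sC$ is a closed hyperplane.
\item[\rm(ii)] If \eqref{slow} fails and $\al_n=o(\log n)$, then $H=(-\infty,1]$ and $L=\R$. The range is a proper dense subspace of a closed hyperplane.
\item[\rm(iii)] If $\al_n\ne o(\log n)$, then $H=L=\R$. The range is a proper dense subspace of $E_\al$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $w_k(n):=e^{k\al_n}$. By Corollary \ref{alg}, $(-\infty,1]\su H$. If $\al_n=o(\log n)$, then $\sum_nn^{-a}w_k(n)<\infty$ for all $a>1$ and all $k$. Otherwise, for each $a$ some sequence $(n^{-a}w_k(n))$ is unbounded. This determines $H$.

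Suppose that $a\notin L$, so that $a>1$. For each $k$ there is $l$ such that, for $m\ge n$,
\[
w_l(n)\gtrsim(Q_aw_k)_n\ge n^{a-1}w_k(m)\sum_{i\ge m}i^{-a}\ge\frac{w_k(m)}{a-1}\Big(\frac nm\Big)^{a-1}.
\]
Taking logarithms and using $\al_n\ge\al_1>0$ gives the inequality in \eqref{slow} with $\ve=(a-1)/k$. Conversely, assume \eqref{slow}. Given $a>1$ and $k$, choose $\ve$ with $a-k\ve>1$. Then
\[
(Q_aw_k)_n\le e^{kA\al_n}(Q_{a-k\ve}\one)_n\lesssim e^{kA\al_n},
\]
so $a\notin L$. The statements about the range follow from Proposition \ref{fine} and the identity $\ov Y=Y_0$ in its proof.
\end{proof}

\begin{remark}
(i) Each of these three cases occurs with each of the two non-nuclear cases of \eqref{old}, so the spaces $E_\al$ have exactly seven spectral types. Let $\tau(n)$ be $\log\log(n+16)$ or $\log\log\log(n+16)$, and let $\gamma(n)$ be $0$, $\sqrt{\log n}$ or $\log n$. Choose $1=n_1<n_2<\cdots$ with $\tau(n_{j+1}-1)\ge\gamma(n_j)$, and put $\al_n:=\tau(n)+\gamma(n_j)$ for $n_j\le n<n_{j+1}$. Then $\al_n\ge\tau(n)$ always, and $\al_n\le2\tau(n)$ for $n=n_{j+1}-1$. So $\tau$ decides the case in \eqref{old}. The three choices of $\gamma$ give (i), (ii), (iii) of Proposition \ref{Ealpha}; for $\gamma\ne0$, \eqref{slow} fails because $\al_{n_j}/\al_{n_j-1}\to\infty$.

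(ii) Since $1\in L(E_\al)$, Proposition \ref{fine} shows that $(I-\sC)(E_\al)$ is closed \emph{if and only if} $\log\log n=O(\al_n)$. In \cite[Proposition 4.3]{ABR} closedness is proved when $\log n=O(\al_n)$.
\end{remark}

We close the section with the duals of finite type.

\begin{prop}
Let $X:=\ind_kc_0(e^{\al_n/k})$ with $0<\al_n\uparrow\infty$. The following assertions are equivalent.
\begin{enumerate}
\item[\rm(i)] $\sC\in\cL(X)$.
\item[\rm(ii)] There is $A>0$ with $\al_n\le A(\al_m+\log(n/m))$ for all $m\le n$.
\end{enumerate}
In that case $\si(\sC;X)=\si^*(\sC;X)=\ov{D(1)}$ and $\si_{pt}(\sC;X)=\emptyset$.
\end{prop}

\begin{proof}
Put $w_k(n):=e^{-\al_n/k}$, so that $X=\ind_k\ell_\infty(1/w_k)$.

(i)$\Rightarrow$(ii). For some $l$ we have $\frac mnw_1(m)\le(\sC w_1)_n\lesssim w_l(n)$ whenever $m\le n$. Take logarithms.

(ii)$\Rightarrow$(i). Let $a<1$, $k\in\N$ and $\delta:=\min\{\frac1k,\frac{1-a}2\}$. For $m\le n$ we have $w_k(m)\le e^{-\delta\al_m}\le e^{-\delta\al_n/A}(n/m)^\delta$. Hence, for $l\ge A/\delta$,
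\[
(P_aw_k)_n\le e^{-\delta\al_n/A}(P_{a+\delta}\one)_n\lesssim w_l(n).
\]
As $\one\notin X$, we get $J=G=(-\infty,1)$. Proposition \ref{main} gives the spectra.
\end{proof}

\section{Ces\`aro means of arbitrary order}

Let $\Delta=\Delta^{-1}$ be the lower triangular matrix with entries $(-1)^{m-1}\binom{n-1}{m-1}$. For a function $F$ defined on $\N$, the \emph{Hausdorff matrix} with symbol $F$ is $T_F:=\Delta\operatorname{diag}(F(n))\Delta$; see \cite[Chapter XI]{H}. The map $F\mapsto T_F$ is linear and multiplicative, and $\sC$ has symbol $1/z$. Hence $K_\zeta$ has symbol $1/(z-\zeta)$. The proof below divides out the zeros of the symbol, as in the classical Mercerian theorems.

\begin{prop}\label{haus}
Let $X$ be a solid space with $\sC\in\cL(X)$, let $a\in J\cap[0,1)$ and put $\Pi:=\{\re z\ge a\}$. Let $F$ be meromorphic near $\Pi$, without poles in $\Pi\s\{0\}$, and suppose that $F(z)=O(|z|^{-\ve})$ as $z\to\infty$ in $\Pi$, for some $\ve\in(0,1]$. If $T_F\in\cL(X)$, then $Z\su\si(T_F;X)$ and
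\[
\si(T_F;X)\s\{0\}=\{F(z):z\in\N\text{ or }\re z\notin J\}\s\{0\}.
\]
\end{prop}

\begin{proof}
Call $R$ \emph{small} if it is holomorphic near $\Pi$ and $R(z)=O(|z|^{-2})$ as $z\to\infty$ in $\Pi$. Then $T_R\in\cL(X)$. Indeed, Cauchy's formula gives
\[
R(n)=\frac1{2\pi}\int_\R\frac{R(a+it)}{n-a-it}\,dt,\qquad\text{so}\qquad T_R=\frac1{2\pi}\int_\R R(a+it)K_{a+it}\,dt
\]
entrywise. Since $|1-\frac{a+it}k|\ge1-\frac ak>0$, we have $|K_{a+it}|\le K_a$. Thus $|T_R|\lesssim K_a$, and $K_a\in\cL(X)$ by \eqref{Kz}.

Let $d\ge0$ be the order of the pole of $F$ at $0$, with $d:=0$ if there is none or if $a>0$. Note that $I+\sC$ is invertible, because $-1\in J$. Fix $\lambda\ne0$. The function
\[
V(z):=(1-F(z)/\lambda)(1+1/z)^{-d}
\]
is holomorphic near $\Pi$, equals $1+O(|z|^{-\ve})$ at infinity, and has $T_V\in\cL(X)$. It has finitely many zeros $z_1,\dots,z_r$ in $\Pi$, listed with multiplicity, and they are the solutions of $F(z)=\lambda$. Put
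\[
U(z):=V(z)\prod_{i=1}^r\frac{z+1}{z-z_i},\qquad c:=\sum_{i=1}^r(z_i+1).
\]
Then $U-V\cdot(1+\frac c{z+1})$ is small, so $T_U\in\cL(X)$. Also $U$ has no zeros in $\Pi$. If $m\in\N$ and $m\ve\ge3$, then
\[
\frac1U-\sum_{j=0}^{m-1}(1-U)^j=\frac{(1-U)^m}U
\]
is small. Therefore $T_U$ is invertible in $\cL(X)$. Now
\[
I-T_F/\lambda=T_U\,(I+\sC)^{d-r}\prod_{i=1}^r(I-z_i\sC),
\]
and the factors commute. So $\lambda\in\rho(T_F;X)$ if and only if every $I-z_i\sC$ is invertible. By Proposition \ref{main} this means that $z_i\notin\N$ and $\re z_i\in J$ for all $i$. The formula follows, since $\Pi$ contains $\N$ and all $z$ with $\re z\notin J$.

Finally, $R:=zF^m(1+1/z)^{-md}$ is small and $T_F^m=\sC(I+\sC)^{md}T_R$. So $T_F$ can be invertible only if $\sC$ is.
\end{proof}

The Ces\`aro mean $\sC_\beta$ of order $\beta>0$ has entries
\[
\binom{n-1}{m-1}\int_0^1t^{m-1}(1-t)^{n-m}\,\beta(1-t)^{\beta-1}\,dt,\qquad m\le n,
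\]
and symbol $F_\beta(z):=\Gamma(\beta+1)\Gamma(z)/\Gamma(z+\beta)$. For $\beta\ge1$ we have $0\le\sC_\beta\le\beta\sC$, so $\sC_\beta$ is continuous whenever $\sC$ is. For every $\beta>0$ we have $|\sC_\beta x|\le x^*$, so $\sC_\beta$ is continuous on the spaces of Corollary \ref{alg}, and in particular on all $E_\al$.

\begin{corollary}
Let $X$ be a solid space and $\beta>0$, with $\sC,\sC_\beta\in\cL(X)$. Then, with $F_\beta(\infty):=0$,
\[
\si(\sC_\beta;X)=\{F_\beta(1/\lambda):\lambda\in\si(\sC;X)\}.
\]
\end{corollary}

\begin{proof}
In $\re z\ge0$ the function $F_\beta$ has no zeros and only the pole $0$. By Stirling's formula, $|F_\beta(z)|\asymp|z|^{-\beta}$ there for large $|z|$. So Proposition \ref{haus} applies with $a=0$, and it remains to show that $\sC_\beta$ is invertible when $\sC$ is. In that case $J=\R$. For an integer $m\ge\beta+2$ the function $R:=z^{-m}/F_\beta$ is small for $a=\frac12$. Hence $\sC_\beta^{-1}=\sC^{-m}T_R\in\cL(X)$.
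\end{proof}

\section{Appendix}

Here we prove the estimates for the sequences \eqref{blocks} that were used in Section 4.

\begin{lemma}\label{app}
Fix $k\in\N$. The following hold with constants independent of $N$.
\begin{enumerate}
\item[\rm(i)] If $J\ne\emptyset$, then $P_{a_k}d_k\le d_{k+1}$ and $P_{a_k}u_{k,N}\lesssim u_{k+1,N}$.
\item[\rm(ii)] If $L\ne\R$, then $Q_{b_k}d_k\lesssim d_k$ and $Q_{b_k}u_{k,N}\lesssim u_{k+1,N}$.
\item[\rm(iii)] Let $b\notin H$, with $b\le b_k$ if $L\ne\R$. Then
\[
\sum_nn^{-b}u_{k,N}(n)\lesssim\om(N)^{k+1}N^{-b}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use $\om(st)\le\om(s)\om(t)$ and, for $\delta>0$,
\begin{equation}\label{basic}
\sup_{n\in\N}\sum_{m=1}^\infty\min\Big\{\frac mn,\frac nm\Big\}^\delta\,\frac{\om(m/n)^k}m<\infty .
\end{equation}
The latter follows from $\om(t)^k\lesssim\max\{t,1/t\}^{\delta/2}$ by comparison with integrals. Write $u:=u_{k,N}$. Recall that $a_k\le g_k<b_k$ whenever these numbers exist.

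(i) We have $(P_{a_k}d_k)_n\le(P_{g_k}d_k)_n\le d_k(n)\sum_{m\le n}\frac1m\le d_{k+1}(n)$. For $n\le N$, \eqref{basic} gives
\[
(P_{a_k}u)_n\le u(n)\sum_{m\le n}\Big(\frac mn\Big)^{b_k-a_k}\frac{\om(m/n)^k}m\lesssim u(n).
\]
If $L=\R$, then $u$ vanishes below $N$ and the final bound is trivial. In particular, $(P_{a_k}u)_N\lesssim1/N$. For $n>N$ it follows that
\[
(P_{a_k}u)_n=\frac1n\Big(\frac nN\Big)^{a_k}\Big(N(P_{a_k}u)_N+\sum_{N<m\le n}\frac{\om(m/N)^k}m\Big)\lesssim\om(n/N)\,u(n).
\]
It remains to note that $\om(n/N)u(n)\le u_{k+1,N}(n)$ for all $n$.

(ii) The bound $Q_{b_k}d_k\lesssim d_k$ follows from \eqref{basic} with $\delta=b_k-g_k$; it is trivial if $G=\emptyset$. In the same way, $\delta=b_k-a_k$ gives $(Q_{b_k}u)_n\lesssim u(n)$ for $n\ge N$; this is trivial if $J=\emptyset$. For $n<N$ we then have
\[
(Q_{b_k}u)_n=\frac1n\Big(\frac nN\Big)^{b_k}\Big(N(Q_{b_k}u)_N+\sum_{n\le m<N}\frac{\om(m/N)^k}m\Big)\lesssim\om(n/N)\,u(n).
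\]

(iii) For $n<N$ we have $n^{-b}u(n)\le N^{-b}\om(N)^k/n$, and these terms sum to at most $N^{-b}\om(N)^{k+1}$. The terms with $n\ge N$ sum to $O(N^{-b})$. This is clear if $J=\emptyset$, and otherwise follows from \eqref{basic} with $\delta=b-a_k$.
\end{proof}

\end{document}
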